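\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Decompositions of Polish groups]{Decompositions of Polish groups into Haar null and Haar meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every uncountable abelian Polish group is the union of a Haar null set and a Haar meager set, which solves a problem of Jab{\l}o\'nska. The same holds for all uncountable solvable Polish groups, for $S_\infty$ and, if only left translates are considered, for all uncountable Polish groups. With two-sided translates the general statement is false: in a certain product of countable groups, every Haar meager set is Haar null. We also construct an uncountable Polish group in which every Haar null set is meager. This group is not even the union of a Haar null set and a meager set, which answers a question of Darji in the negative. On the other hand, Darji's question has a positive answer for groups with a complete left invariant metric.
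\end{abstract}

\maketitle

\section{Introduction}

Haar null sets were introduced by Christensen \cite{Christensen}, and their counterpart for Baire category by Darji \cite{Darji}. Both authors worked with abelian groups; the general definitions below are from \cite{Mycielski} and \cite{DRVV}. A subset of a Polish group $G$ is \emph{Haar null} if it lies in a Borel set $B$ for which some Borel probability measure $\mu$ on $G$ satisfies $\mu(gBh)=0$ for all $g,h\in G$. It is \emph{Haar meager} if it lies in a Borel set $B$ for which some continuous map $f$ from a nonempty compact metric space $K$ to $G$ has the property that $f^{-1}(gBh)$ is meager in $K$ for all $g,h\in G$. Each of the two families is a $\sigma$-ideal not containing $G$, and Haar meager sets are meager (see \cite{CohenKallman}, \cite[Section~2]{DRVV} and the survey \cite{ElekesNagy}).

The real line splits into a null set and a meager set, and so does every uncountable locally compact Polish group. Jab{\l}o\'nska \cite{Jablonska} asked whether every non-locally compact abelian Polish group splits into a Haar null set and a Haar meager set. The closest earlier work is that of Dole\v{z}al, Rmoutil, Vejnar and Vlas\'ak \cite[Section~5]{DRVV}. They obtained such a decomposition for uncountable abelian groups with a local basis of open subgroups, and they showed that it can be lifted from a closed central subgroup, which covers Banach spaces and $\mathbb R^\omega$.

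Darji asked for less, but in all groups: is every uncountable Polish group the union of a Haar null set and a meager set? Positive answers are known for $S_\infty$ by Dougherty and Mycielski \cite{DoughertyMycielski}, for several classes of groups, including those with a two-sided invariant metric, by Cohen and Kallman \cite{CohenKallman}, and for many automorphism groups by Darji, Elekes, Kalina, Kiss and Vidny\'anszky \cite{DEKKV}. This paper answers both questions.

In Section~2 we show that every uncountable Polish group has a decomposition of Jab{\l}o\'nska's type with respect to left translates (Theorem~\ref{left}). This solves her problem affirmatively. We then obtain the two-sided decomposition for all uncountable solvable Polish groups (Corollary~\ref{solvable}). Section~3 does the same for $S_\infty$ (Theorem~\ref{permutations}).

In Section~4 we prove that the two-sided decomposition does not exist in general (Theorem~\ref{hall}). The counterexample is a product of countable discrete groups, so commutativity cannot be dropped from the theorem of \cite{DRVV}, even in the presence of an invariant metric.

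Section~5 deals with Darji's question. The answer is positive for every uncountable Polish group with a complete left invariant metric (Theorem~\ref{cli}), but negative in general (Theorem~\ref{ray}). In our counterexample, a group of piecewise linear homeomorphisms of the half-line, every comeager set contains a two-sided translate of every compact set.

\section{Decompositions of abelian and solvable groups}

The starting point of this section is the following question.

\begin{question}[{\cite[Problem 4]{Jablonska}}]\label{qJ}
Is every non-locally compact abelian Polish group the union of a Haar null set and a Haar meager set?
\end{question}

Throughout the paper we use the fact that a Polish group is uncountable if and only if it has no isolated points. We write $\limsup_n A_n$ for $\bigcap_{N}\bigcup_{n\ge N}A_n$.

\begin{definition}
Let $K$ be a compact metric space with a Borel probability measure $\mu$. We call a Borel set $S\subseteq K$ a \emph{Liouville set} in $(K,\mu)$ if it is $\mu$-null and comeager in $K$.
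\end{definition}

If $A\subseteq G$ is Borel, $f\colon K\to G$ is continuous and $f^{-1}(gAh)$ is Liouville in $(K,\mu)$ for all $g,h\in G$, then $A$ is Haar null and $G\setminus A$ is Haar meager. The witnesses are the image of $\mu$ under $f$, and $f$ itself.

As in \cite{DRVV}, our set $A$ will be a $\limsup$ of sets which are sparse in every translate of a Cantor set but cannot be avoided by it. There, these sets are built from cosets of open subgroups. We use Borel maximal independent sets instead. Their existence is a special case of a result of Kechris, Solecki and Todorcevic \cite[Section~4]{KST}, and we recall the proof.

\begin{lemma}\label{marker}
Let $G$ be a Polish group and let $D\subseteq G$ be a finite set with $1\in D=D^{-1}$. Then there is a Borel set $M\subseteq G$ such that $M^{-1}M\cap D=\{1\}$ and $MD=G$.
\end{lemma}

\begin{proof}
Cover $G$ by open sets $O_i$, $i\in\omega$, so small that $O_i^{-1}O_i\cap D=\{1\}$. Put $M_0=\emptyset$, $M_{i+1}=M_i\cup(O_i\setminus M_iD)$ and $M=\bigcup_i M_i$. Since $D$ is symmetric, induction on $i$ shows that $x^{-1}y\notin D$ for distinct $x,y\in M_i$. Moreover, $O_i\subseteq M_{i+1}D$ for each $i$.
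\end{proof}

\begin{theorem}\label{left}
Let $G$ be an uncountable Polish group. Then there are a Borel set $A\subseteq G$, a Cantor set $K\subseteq G$ and a Borel probability measure $\mu$ on $K$ such that $gA\cap K$ is Liouville in $(K,\mu)$ for every $g\in G$.

If the center of $G$ is uncountable, they can be chosen so that $gAh\cap K$ is Liouville in $(K,\mu)$ for all $g,h\in G$.
\end{theorem}

\begin{proof}
Let $Z$ be the center of $G$ if it is uncountable, and $Z=G$ otherwise. Fix a compatible complete metric $\rho$ on $G$. We recursively choose finite sets $P_n,F_n,D_n\subseteq Z$ and numbers $\varepsilon_n>0$, starting with $P_0=\{1\}$. Given $P_n$, take $\varepsilon_n$ so that distinct points of $P_n$ are more than $4\varepsilon_n$ apart and, if $n\ge1$, so that $\varepsilon_n\le\varepsilon_{n-1}/2$. As $Z$ has no isolated points, there is $F_n\subseteq Z$ with $1\in F_n$ and $|F_n|=2^{n+1}|P_n|$ which is so close to $1$ that the set
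\[
D_n=\bigcup_{q\in P_nP_n^{-1}}q^{-1}F_n^{-1}F_n\,q
\]
satisfies $\rho(dp,p)<\varepsilon_n$ for all $d\in D_n$ and $p\in P_n$. Put $P_{n+1}=D_nP_n$. Note that $F_n\subseteq D_n=D_n^{-1}$.

Let $X=\prod_n D_n$. For $x\in X$ put $\varphi_0(x)=1$ and $\varphi_n(x)=x_{n-1}\cdots x_1x_0\in P_n$. The maps $\varphi_n$ converge uniformly to a continuous map $\varphi\colon X\to Z$, and $\rho(\varphi(x),\varphi_n(x))\le2\varepsilon_n$. If $\varphi(x)=\varphi(y)$, the choice of $\varepsilon_n$ gives $\varphi_n(x)=\varphi_n(y)$ for every $n$, and hence $x=y$. So $\varphi$ is a homeomorphism onto a Cantor set $K\subseteq Z$. For each $n$ we have
\[
\varphi(x)=\tau_n(x)\,x_n\,\varphi_n(x),\qquad\text{where }\tau_n(x)=\lim_{k\to\infty}x_k\cdots x_{n+1}.
\]
Let $\nu$ be the product of the uniform probability measures on the sets $F_n$, regarded as a measure on $X$, and let $\mu$ be its image under $\varphi$.

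Let $M_n$ be the set given by Lemma~\ref{marker} for $D_n$, and define
\[
A=\limsup_n M_nP_n.
\]
Fix $g\in G$ and put $S_n=\{x\in X\colon g\varphi(x)\in M_nP_n\}$. Then $\varphi^{-1}(g^{-1}A)=\limsup_n S_n$. We show that this set is (a) $\nu$-null and (b) comeager.

(a) Fix all coordinates of $x$ except $x_n$. This determines $t=g\tau_n(x)$ and $p=\varphi_n(x)$. We have $x\in S_n$ if and only if $tx_nq\in M_n$ for some $q\in pP_n^{-1}$. If $a,b\in F_n$ satisfy $taq,tbq\in M_n$ with the same such $q$, then
\[
q^{-1}a^{-1}bq\in M_n^{-1}M_n\cap D_n=\{1\},
\]
and so $a=b$. Thus at most $|P_n|$ values $x_n\in F_n$ give $x\in S_n$. Fubini's theorem yields $\nu(S_n)\le2^{-n-1}$, and the Borel--Cantelli lemma applies.

(b) In the same notation, $M_nD_n=G$ provides $x_n\in D_n$ with $tx_n\in M_n$, and then $g\varphi(x)=tx_np\in M_nP_n$. So every point of $X$ can be moved into $S_n$ by changing only its $n$-th coordinate. Let $I\subseteq X$ be a cylinder obtained by prescribing $x_0,\ldots,x_{n-1}$. Then $I$ is covered by the images of $S_n\cap I$ under the finitely many homeomorphisms of $X$ induced by permutations of $D_n$. Hence $S_n\cap I$ is non-meager. It follows that, for each $N$, the Borel set $\bigcup_{n\ge N}S_n$ is non-meager in every nonempty open subset of $X$, and so it is comeager. This proves (b).

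Finally, if $K$ lies in the center, then $gAh\cap K=hgA\cap K$ for all $g,h\in G$.
\end{proof}

In particular, Question~\ref{qJ} has a positive answer.

\begin{corollary}\label{abelian}
Every uncountable abelian Polish group is the union of a Haar null set and a Haar meager set.
\end{corollary}

The witness for the Haar meager part is the identity map on a compact subset of the group. Not every Haar meager set has a witness of this form \cite{ENPV}.

To get beyond groups with a large center, we combine Theorem~\ref{left} with the infinite products used in \cite{CohenKallman} and \cite[Section~2]{DRVV} to prove the $\sigma$-ideal property.

\begin{theorem}\label{quotient}
Let $G$ be a Polish group. Suppose that an open subgroup $H$ of $G$ admits a continuous homomorphism $\pi$ onto a Polish group $Q$ with uncountable center. Then $G$ is the union of a Haar null set and a Haar meager set.
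\end{theorem}

\begin{proof}
Take $A,K\subseteq Q$ and $\mu$ from the second part of Theorem~\ref{left}. The map $\pi$ is open \cite[Theorem 1.2.6]{BeckerKechris}. Michael's theorem \cite{Michael} says that a lower semicontinuous map from a zero-dimensional compact metric space to the nonempty closed subsets of a complete metric space has a continuous selection. So there is a continuous $\sigma\colon K\to H$ with $\pi(\sigma(k))=k$. For $u,v\in H$, the set
\[
\{k\in K\colon u\sigma(k)v\in\pi^{-1}(A)\}=K\cap\pi(u)^{-1}A\,\pi(v)^{-1}
\]
is Liouville in $(K,\mu)$.

Let $T$ meet each left coset of $H$ in exactly one point. It is countable, and we list it as $(t_j)_{j\in\omega}$, allowing repetitions. Put $B=T\pi^{-1}(A)$. Fix a point $k_0$ in the support of $\mu$, and define $f_j(k)=t_j\sigma(k_0)^{-1}\sigma(k)t_j^{-1}$. If $a\in G$ and $b\in t_jH$, then $af_j(k)b=tu\sigma(k)v$ for some $t\in T$ and $u,v\in H$ not depending on $k$. Therefore
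\begin{equation}\label{onecoset}
\{k\in K\colon af_j(k)b\in B\}\text{ is Liouville whenever }a\in G\text{ and }b\in t_jH.
\end{equation}

Let $\rho$ be a compatible complete metric on $G$. Since $f_j(k_0)=1$, we can recursively choose clopen neighborhoods $K_j\subseteq K$ of $k_0$ such that
\begin{enumerate}[(i)]
\item $f_j(K_j)\subseteq t_iHt_i^{-1}$ for all $i<j$;
\item $\rho(xy,x)<2^{-j}$ whenever $y\in f_j(K_j)$ and $x$ belongs to the compact set $f_0(K_0)\cdots f_{j-1}(K_{j-1})$.
\end{enumerate}
Equip each $K_j$ with the normalized restriction of $\mu$, and $\prod_jK_j$ with the product measure. By (ii), the formula $f(y)=\lim_n f_0(y_0)\cdots f_n(y_n)$ defines a continuous map $f\colon\prod_jK_j\to G$.

Let $g,h\in G$, and pick $j$ with $h\in t_jH$. If all coordinates of $y$ except $y_j$ are fixed, then $gf(y)h=af_j(y_j)b$, where $a$ is fixed and $b=\big(f_{j+1}(y_{j+1})f_{j+2}(y_{j+2})\cdots\big)h$. By (i), the product in parentheses lies in the closed subgroup $t_jHt_j^{-1}$, so $b\in t_jH$. By \eqref{onecoset}, all sections of the Borel set $f^{-1}(g^{-1}Bh^{-1})$ in the direction of $K_j$ are Liouville. By the theorems of Fubini and Kuratowski--Ulam \cite[Theorem 8.41]{Kechris}, this set is Liouville itself. Hence $B$ is Haar null and $G\setminus B$ is Haar meager.
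\end{proof}

\begin{corollary}\label{solvable}
Every uncountable solvable Polish group is the union of a Haar null set and a Haar meager set.
\end{corollary}

\begin{proof}
Put $G_0=G$ and $G_{i+1}=\overline{[G_i,G_i]}$. Then $G_i$ is the closure of the $i$-th derived subgroup, so the sequence reaches $\{1\}$. Let $i$ be the least index for which $G_i/G_{i+1}$ is uncountable. The closed subgroup $G_i$ has countable index in $G$, so it is open by the Baire category theorem. Apply Theorem~\ref{quotient} to $H=G_i$ and the abelian group $Q=G_i/G_{i+1}$.
\end{proof}

\section{The group of permutations}

The group $S_\infty$ of all permutations of $\omega$ has a decomposition into a Haar null set and a meager set by \cite{DoughertyMycielski}. However, it was shown in \cite[Section~6]{DRVV} that the meager set of permutations with an infinite cycle is not Haar meager. We find a different decomposition, based on counting the cycles of finite patterns. For a permutation $\pi$ of a finite set, $\cyc(\pi)$ denotes its number of cycles.

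\begin{lemma}\label{cycles}
For every $m\ge1$ there is $k(m)\ge1$ with the following property. Let $\pi$ be a permutation of a finite set $E$, and let $Y\subseteq E$ have at least $k(m)$ elements. Then the proportion of those $\sigma\in\Sym(Y)$ for which $m$ divides $\cyc(\pi\sigma)$ is positive and at most $2/m$.
\end{lemma}

\begin{proof}
Let $\pi_Y\in\Sym(Y)$ be the first return map of $\pi$ to $Y$. The first return map of $\pi\sigma$ to $Y$ is $\pi_Y\sigma$, and the cycles of $\pi\sigma$ missing $Y$ are those of $\pi$. So $\cyc(\pi\sigma)-\cyc(\pi_Y\sigma)$ does not depend on $\sigma$. It therefore suffices to show that the number of cycles of a uniformly random permutation of $k$ points becomes equidistributed modulo $m$ as $k\to\infty$. The generating function of this number is well known to be $\prod_{l<k}\frac{z+l}{1+l}$. If $|z|=1$ and $z\neq1$, then
\[
\prod_{l<k}\left|\frac{z+l}{1+l}\right|^2=\prod_{l<k}\left(1-\frac{2l(1-\operatorname{Re}z)}{(1+l)^2}\right)\longrightarrow0.
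\]
Apply this to the $m$-th roots of unity and use Fourier inversion.
\end{proof}

\begin{theorem}\label{permutations}
The group $S_\infty$ is the union of a $G_\delta$ Haar null set and an $F_\sigma$ Haar meager set.
\end{theorem}

\begin{proof}
Split $\omega$ into consecutive finite intervals $J_0,J_1,\ldots$ such that
\[
|J_n|\ge2^n\big(k(2^n)+N_n+1\big),\qquad\text{where }N_n=\sum_{j<n}|J_j|.
\]
Their lengths are increasing. Let $\mu$ be the Haar probability measure on the compact subgroup $K=\prod_n\Sym(J_n)$ of $S_\infty$. In this proof, $[0,N]$ stands for $\{0,\ldots,N\}$.

For $p\in S_\infty$ put $R_n(p)=\max p([0,N_n])$. Let $\pi_n(p)$ be the permutation of $[0,R_n(p)]$ whose values are in the same relative order as those of $p^{-1}$ on this interval. The sets
\[
A_n=\{p\in S_\infty\colon 2^n\text{ divides }\cyc(\pi_n(p))\}
\]
are clopen, so $A=\limsup_nA_n$ is $G_\delta$. Fix $g,h\in S_\infty$ and put $S_n=\{x\in K\colon gxh\in A_n\}$. It suffices to show that $\limsup_nS_n$ is (a) $\mu$-null and (b) comeager in $K$.

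Fix $n$. Since $h([0,N_n])$ has $N_n+1$ elements, there are $i\le N_n$ and $j\ge n$ with $h(i)\in J_j$. For $x\in K$ and $p=gxh$ define
\[
Y(x)=\{y\in g(J_j)\colon y\le R_n(p)\}\setminus p([0,N_n]).
\]
We make two observations. First, if $p(i)$ is the $r$-th smallest element of $g(J_j)$, then
\begin{equation}\label{sizeY}
|Y(x)|\ge r-N_n-1.
\end{equation}
Second, let $\sigma\in\Sym(Y(x))$ and $x'=g^{-1}\sigma gx$. Then $x'\in K$ agrees with $x$ outside $J_j$, and $gx'h=\sigma p$ agrees with $p$ on $[0,N_n]$. Consequently,
\begin{equation}\label{switch}
R_n(\sigma p)=R_n(p),\qquad Y(x')=Y(x),\qquad\pi_n(\sigma p)=\pi_n(p)\sigma^{-1}.
\end{equation}

(a) For $Y\subseteq g(J_j)$, the set $K_Y=\{x\in K\colon Y(x)=Y\}$ is invariant under left multiplication by the finite subgroup $g^{-1}\Sym(Y)g$ of $K$. If $|Y|\ge k(2^n)$, then averaging over this subgroup and using \eqref{switch} and Lemma~\ref{cycles}, we get $\mu(S_n\cap K_Y)\le2^{1-n}\mu(K_Y)$. The point $gxh(i)$ is uniformly distributed in $g(J_j)$, so by \eqref{sizeY},
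\[
\mu\{x\in K\colon|Y(x)|<k(2^n)\}\le\frac{k(2^n)+N_n+1}{|J_j|}\le2^{-n}.
\]
Thus $\mu(S_n)\le3\cdot2^{-n}$, and (a) follows from the Borel--Cantelli lemma.

(b) Any $x\in K$ can be modified on $J_j$ so that $gxh(i)=\max g(J_j)$. Then $|Y(x)|\ge k(2^n)$ by \eqref{sizeY}. By \eqref{switch} and Lemma~\ref{cycles}, a further modification on $J_j$ gives an element of $S_n$. Neither modification affects $J_0,\ldots,J_{n-1}$. Hence, for each $N$, the open set $\bigcup_{n\ge N}S_n$ is dense in $K$.
\end{proof}

\section{A group whose Haar meager sets are Haar null}

The preceding results suggest that Corollary~\ref{abelian} might hold in every uncountable Polish group. We show that it does not, using two classical theorems.

The first is due to P.~Hall \cite{Hall}: there is a countable locally finite group $\Gamma$ which contains a copy of every finite group, and in which any two isomorphic finite subgroups are conjugate. We give $\Gamma$ the discrete topology. Then $\Gamma^\omega$ is an uncountable Polish group with a two-sided invariant metric and a local basis of open normal subgroups.

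The second is the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK}. Let $F$ be a finite set, and let $w$ be a word of length $N$ over $F\cup\{*\}$ containing at least one $*$. For $a\in F$, let $w(a)\in F^N$ be obtained by replacing each $*$ by $a$. The set $\{w(a)\colon a\in F\}$ is called a \emph{combinatorial line}. The theorem states that for every $F$ and $\delta>0$ there is $N$ such that every subset of $F^N$ with at least $\delta|F|^N$ elements contains a combinatorial line.

Banakh \cite[Theorem 7.4]{Banakh} used this theorem to find homothetic images of finite sets in subsets of groups of positive Solecki submeasure. In $\Gamma$, combinatorial lines give two-sided translates. We iterate this along an infinite product; for density results of a similar kind see \cite{TT}.

\begin{theorem}\label{hall}
Let $B\subseteq\Gamma^\omega$ be a Borel set which is not Haar null. Then every compact subset of $\Gamma^\omega$ is covered by finitely many two-sided translates of $B$.

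Consequently, every Haar meager subset of $\Gamma^\omega$ is Haar null, and $\Gamma^\omega$ is not the union of a Haar null set and a Haar meager set.
\end{theorem}

\begin{proof}
As $\Gamma$ is locally finite, every compact set is contained in a product $\prod_nF_n$ of nontrivial finite subgroups of $\Gamma$. Fix such a product. Put $\delta_0=1/2$. Given $\delta_n$, let $N_n$ be provided by the density Hales--Jewett theorem for $F_n$ and $\delta_n/2$, and put
\[
\delta_{n+1}=\frac{\delta_n}{2(|F_n|+1)^{N_n}}.
\]
Identify the group $F_n^{N_n}$ with a subgroup $E_n$ of $\Gamma$. A combinatorial line in $E_n$, given by a word $w$, is a left coset of the subgroup $\{w(1)^{-1}w(a)\colon a\in F_n\}$. This subgroup is isomorphic to $F_n$, and hence conjugate to $F_n$ in $\Gamma$. So every combinatorial line in $E_n$ has the form $a_nF_nb_n$ with $a_n,b_n\in\Gamma$.

Let $\lambda_n$ be the Haar probability measure on $\prod_{k\ge n}E_k$. Since $B$ is not Haar null, there are $g,h\in\Gamma^\omega$ and a compact set $D\subseteq gBh\cap\prod_kE_k$ with $\lambda_0(D)>0$. The set $D$ has relative measure at least $1/2$ in some cylinder. That is, there are $m\in\omega$ and $s\in\prod_{k<m}E_k$ such that the closed set $D_m=\{z\colon(s,z)\in D\}$ satisfies $\lambda_m(D_m)\ge1/2\ge\delta_m$.

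Suppose that $n\ge m$ and that we have a closed set $D_n\subseteq\prod_{k\ge n}E_k$ with $\lambda_n(D_n)\ge\delta_n$. By Fubini's theorem, the set of those $z\in\prod_{k>n}E_k$ for which the section $\{e\in E_n\colon(e,z)\in D_n\}$ has density at least $\delta_n/2$ has measure at least $\delta_n/2$. Each such section contains one of the at most $(|F_n|+1)^{N_n}$ combinatorial lines. So there is a line $L_n\subseteq E_n$ such that the closed set
\[
D_{n+1}=\{z\colon L_n\times\{z\}\subseteq D_n\}
\]
satisfies $\lambda_{n+1}(D_{n+1})\ge\delta_{n+1}$.

For all $n\ge m$ we have $L_m\times\cdots\times L_n\times D_{n+1}\subseteq D_m$ and $D_{n+1}\neq\emptyset$. Since $D_m$ is closed, it contains $\prod_{n\ge m}L_n$. Writing $L_n=a_nF_nb_n$, we get
\[
\{s\}\times\prod_{n\ge m}a_nF_nb_n\subseteq gBh.
\]
Hence each of the finitely many sets $\{r\}\times\prod_{n\ge m}F_n$, where $r\in\prod_{n<m}F_n$, is contained in a two-sided translate of $B$. This proves the first assertion.

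Now let $f\colon K\to\Gamma^\omega$ be continuous, with $K$ a nonempty compact metric space. Finitely many sets $f^{-1}(g_iBh_i)$ cover $K$, so one of them is non-meager. Thus $B$ is not Haar meager. It follows that Borel Haar meager sets, and hence all Haar meager sets, are Haar null. The last assertion holds because the group is not the union of two Haar null sets.
\end{proof}

\section{Comeager Haar null sets}

We turn to the weaker decomposition, in which the second part need only be meager.

\begin{question}[Darji, see {\cite[Section 1]{DEKKV}}]\label{qD}
Is every uncountable Polish group the union of a Haar null set and a meager set?
\end{question}

We first extend the positive answer from two-sided invariant metrics \cite{CohenKallman} to complete left invariant ones. As in the classical case, the comeager set is a $\limsup$ of small neighborhoods of the terms of a dense sequence. The difficulty is that conjugation may shrink a set into such a neighborhood. To measure this effect, for a neighborhood $V$ of $1$ we put
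\[
Z_V=\Big\{x\in G\colon1\in\overline{\{v^{-1}xv\colon v\in V\}}\Big\}.
\]
This is a symmetric set containing $1$.

\begin{proposition}\label{criterion}
Let $G$ be a Polish group. Suppose that, for some neighborhood $V$ of $1$, the set $\overline{Z_V}$ is not a neighborhood of $1$. Then $G$ contains a dense $G_\delta$ Haar null set.
\end{proposition}

\begin{proof}
The set $Y=G\setminus\overline{Z_V}$ is open and symmetric, and $1\in\overline Y\setminus Y$. So $G$ has no isolated points, and every nonempty open set contains the closures of two nonempty open sets $U_0,U_1$ with $(\overline{U_0})^{-1}\,\overline{U_1}\subseteq Y$. These closures are disjoint. The resulting Cantor scheme gives a Cantor set $C$ such that $x^{-1}y\notin Z_V$ for distinct $x,y\in C$. Let $\mu$ be a nonatomic Borel probability measure on $C$.

For an open neighborhood $W$ of $1$, consider the relatively open set
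\[
R(W)=\{(x,y)\in C^2\colon v^{-1}x^{-1}yv\in W\text{ for some }v\in V\}.
\]
As $W$ runs through a decreasing local basis, these sets decrease to the diagonal, which is $\mu\times\mu$-null. So we can choose $W_n$ with $(\mu\times\mu)(R(W_n))\le4^{-n}$. Let $(d_n)$ be a dense sequence in $G$. Choose open neighborhoods $T_n$ of $1$ such that $d_jT_n^{-1}T_nd_j^{-1}\subseteq W_n$ for all $j\le n$. Then $A=\limsup_nd_nT_n$ is a dense $G_\delta$ set.

Let $g,h\in G$, and write $h=vd_j$ with $v\in V$. Put $S_n=\{x\in C\colon gxh\in d_nT_n\}$. If $n\ge j$ and $x,y\in S_n$, then
\[
v^{-1}x^{-1}yv=d_j(gxh)^{-1}(gyh)d_j^{-1}\in W_n.
\]
Hence $S_n\times S_n\subseteq R(W_n)$, and $\mu(S_n)\le2^{-n}$. By the Borel--Cantelli lemma, $\mu(g^{-1}Ah^{-1})=0$.
\end{proof}

\begin{theorem}\label{cli}
Every uncountable Polish group with a compatible complete left invariant metric is the union of a Haar null set and a meager set.
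\end{theorem}

\begin{proof}
Let $\rho$ be such a metric, and let $V_n$ be the open ball of radius $2^{-n}$ around $1$. If Proposition~\ref{criterion} does not apply, then for each $n$ there is an open set $U_n$ with $1\in U_n\subseteq V_n\cap\overline{Z_{V_n}}$. We construct points $g_n\in G$ and nonempty open sets $O_n$ such that
\[
g_n^{-1}O_ng_n\subseteq U_n,\qquad g_{n+1}\in g_nV_n,\qquad\overline{O_{n+1}}\subseteq O_n,\qquad\diam O_{n+1}\le2^{-n}.
\]
Start with $g_0=1$ and $O_0=U_0\setminus\{1\}$. Given $g_n$ and $O_n$, the nonempty open set $g_n^{-1}O_ng_n\subseteq U_n$ contains some $z\in Z_{V_n}$. Pick $v\in V_n$ with $v^{-1}zv\in U_{n+1}$. Put $g_{n+1}=g_nv$, and let $O_{n+1}$ be a sufficiently small neighborhood of $g_nzg_n^{-1}$.

By completeness there is $x\in\bigcap_nO_n$, and $x\neq1$. By left invariance, $\rho(g_{n+1},g_n)<2^{-n}$, so $g_n$ converges to some $g\in G$. But then $g^{-1}xg=\lim_ng_n^{-1}xg_n=1$, a contradiction.
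\end{proof}

In particular, $\Gamma^\omega$ contains a comeager Haar null set, so its Haar meager sets form a proper subfamily of its Haar null sets.

The rest of the section is devoted to a counterexample to Question~\ref{qD}.

\begin{notation}
\normalfont
A \emph{segment} is an increasing bijection $p\colon[0,a]\to[0,b]$, with $a,b>0$, whose graph is a polygonal line with finitely many vertices, all of them (including the endpoint) in $\mathbb Q^2$. There are countably many segments. They are closed under inverses, under compositions with matching domains and ranges, and under restrictions to intervals $[0,a']$ with rational $a'>0$. By adding one affine piece, a segment can be extended to a segment with any prescribed larger rational domain, or with any prescribed larger rational range.

Let $\mathrm{PL}$ be the group, under composition, of all increasing bijections $g$ of $[0,\infty)$ such that $g\rest[0,n]$ is a segment for every integer $n\ge1$. For a segment $p$, let $[p]$ be the nonempty set of all $g\in\mathrm{PL}$ extending $p$. We give $\mathrm{PL}$ the topology with basis consisting of the sets $[p]$.
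\end{notation}

\begin{lemma}
$\mathrm{PL}$ is an uncountable Polish group with a local basis of open subgroups.
\end{lemma}

\begin{proof}
The group operations are continuous, because $[p]^{-1}=[p^{-1}]$, and $[p][q]\subseteq[p\circ q]$ whenever $\dom p=\ran q$. The space is second countable and has no isolated points. The pointwise stabilizers of the intervals $[0,n]$ are open subgroups forming a local basis at $1$.

For $g\neq h$ put $\rho(g,h)=2^{-n}$, where $n\ge1$ is the least integer such that $g\rest[0,n]\neq h\rest[0,n]$ or $g^{-1}\rest[0,n]\neq h^{-1}\rest[0,n]$. This is a compatible ultrametric. If $(g_k)$ is a Cauchy sequence, then both $g_k\rest[0,n]$ and $g_k^{-1}\rest[0,n]$ are eventually constant for each $n$. The pointwise limit of $(g_k)$ is therefore an increasing bijection of $[0,\infty)$ which belongs to $\mathrm{PL}$, and it is the $\rho$-limit of $(g_k)$.
\end{proof}

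Thus $\mathrm{PL}$ is isomorphic to a closed subgroup of $S_\infty$ \cite[Theorem 1.5.1]{BeckerKechris}. The idea of the next proof is that the graphs of the elements of a compact set form finitely many strands above any bounded interval. We visit these strands one after another, from the lowest to the highest. Each visit takes place on a very short interval, which the two translating maps can stretch as much as we need.

\begin{lemma}\label{staircase}
Let $C\subseteq\mathrm{PL}$ be a nonempty compact set and let $O\subseteq\mathrm{PL}$ be dense and open. Then the set $\{(g,h)\colon gCh\subseteq O\}$ contains a dense open subset of $\mathrm{PL}\times\mathrm{PL}$.
\end{lemma}

\begin{proof}
Let $p_0,q_0$ be segments. We look for segments extending them such that $gCh\subseteq O$ whenever $g$ extends the first one and $h$ extends the second one.

For rational $a>0$, the open sets $[p]$ with $\dom p=[0,a]$ partition $\mathrm{PL}$. So the elements of a compact set have only finitely many restrictions to $[0,a]$. Applying this to $C^{-1}$, we find a rational number $x$ so large that
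\[
\ran q_0\subseteq[0,x]\qquad\text{and}\qquad\dom p_0\subseteq[0,c(x)]\quad\text{for all }c\in C.
\]
Let $c_1,\ldots,c_k$ be the restrictions of the elements of $C$ to $[0,x+1]$. There is a rational $\delta\in(0,1]$ such that all $c_i$ are affine on $[x,x+\delta]$ and, after renumbering,
\begin{equation}\label{ordered}
c_1\le c_2\le\cdots\le c_k\qquad\text{on }[x,x+\delta].
\end{equation}
Put $x_i=x+i\delta/k$ for $0\le i\le k$. For $i=1,\ldots,k$ we construct segments $p_i\supseteq p_{i-1}$ and $q_i\supseteq q_{i-1}$ such that
\begin{equation}\label{visit}
\ran q_i=[0,x_i],\qquad\dom p_i=[0,c_i(x_i)],\qquad[p_i\circ c_i\circ q_i]\subseteq O.
\end{equation}

At step $i$ we have $\ran q_{i-1}\subseteq[0,x_{i-1}]$ and $\dom p_{i-1}\subseteq[0,c_i(x_{i-1})]$. For $i=1$ this is the choice of $x$, and for $i>1$ it follows from \eqref{ordered} and \eqref{visit}. So we can extend $q_{i-1}$ and $p_{i-1}$ to segments $q$ and $p$ with
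\[
\ran q=[0,x_{i-1}]\qquad\text{and}\qquad\dom p=[0,c_i(x_{i-1})].
\]
Then $r=p\circ c_i\circ q$ is a segment, with domain $[0,s]$, say. Since $O$ is dense and open, $r$ extends to a segment $r'$ with $[r']\subseteq O$ and $\dom r'=[0,s']$, where $s'>s$. Let $q_i$ be the extension of $q$ which maps $[s,s']$ affinely onto $[x_{i-1},x_i]$, and put
\[
p_i=r'\circ(c_i\circ q_i)^{-1}.
\]
This is a segment with domain $[0,c_i(x_i)]$. On $[0,c_i(x_{i-1})]$ it equals $r\circ(c_i\circ q)^{-1}=p$, so it extends $p_{i-1}$. As $p_i\circ c_i\circ q_i=r'$, condition \eqref{visit} holds.

Now let $g\in[p_k]$, $h\in[q_k]$ and $c\in C$. Then $c$ extends some $c_i$, so $gch$ extends $p_i\circ c_i\circ q_i$. By \eqref{visit}, $gch\in O$.
\end{proof}

\begin{theorem}\label{ray}
Let $A\subseteq\mathrm{PL}$ be comeager and let $C\subseteq\mathrm{PL}$ be compact. Then $gCh\subseteq A$ for comeager many pairs $(g,h)$.

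Consequently, every Haar null subset of $\mathrm{PL}$ is meager, and $\mathrm{PL}$ is not the union of a Haar null set and a meager set.
\end{theorem}

\begin{proof}
The set $A$ contains a countable intersection of dense open sets, so the first assertion follows from Lemma~\ref{staircase}.

Suppose that $B$ is a non-meager Borel set which is Haar null with a witness $\mu$. Then $B$ is comeager in some nonempty open set. So if $D$ is a countable dense subset of $\mathrm{PL}$, the set $A=DB$ is comeager, while $\mu(g^{-1}Ah^{-1})=0$ for all $g,h$. Take a compact set $C$ with $\mu(C)>0$. By the first assertion, $C\subseteq g^{-1}Ah^{-1}$ for some $g,h$, a contradiction. Hence all Haar null sets are meager. The last assertion follows from the Baire category theorem.
\end{proof}

\begin{remark}
\normalfont
Theorem~\ref{left} applies to both $\Gamma^\omega$ and $\mathrm{PL}$. So in both groups the decomposition fails only because the definitions involve translates from both sides.
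\end{remark}

The Haar null sets constructed in \cite[Section~5]{DRVV} for groups with a local basis of open subgroups are $G_\delta$, as is the one in Theorem~\ref{permutations}. The proof of Theorem~\ref{left} gives a Borel set which need not be of this form, and we leave the following question open.

\begin{question}
Is every uncountable abelian Polish group the union of a $G_\delta$ Haar null set and an $F_\sigma$ Haar meager set?
\end{question}

\end{document}
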